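\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}

\def\D{{\mathbb D}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\db{\bar\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Unique extremality and recurrence]{Unique extremality of Teichm\"uller maps on covering surfaces and on the disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the lift of a Teichm\"uller map from a Riemann surface of finite type to a regular covering is uniquely extremal exactly when the covering group is virtually trivial, $\Z$ or $\Z^2$. Over a compact surface, this says that the covering surface is parabolic. We also find the exact growth condition on the integral means of a quadratic differential in the unit disk that forces unique extremality. The uniqueness proofs apply Minsky's inequality for intersection numbers to truncations of foliations of infinite area.
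\end{abstract}

\maketitle

\section{Introduction}

Let $X=\D/\Gamma$ be a hyperbolic Riemann surface, and let $\varphi\neq0$ be a holomorphic quadratic differential on $X$. For $K>1$, the {\it Teichm\"uller map} $f:X\to Y$ of $\varphi$ is given in the natural parameters of $\varphi$ by
$$
u+iv\mapsto Ku+iv .
$$
Two quasiconformal maps from $X$ to $Y$ are {\it equivalent} if they have lifts to $\D$ that agree on the unit circle. The map $f$ is {\it extremal} if no equivalent map has a smaller maximal dilatation. It is {\it uniquely extremal} if every other equivalent map has a larger one. If $\varphi$ lies in the space $A(X)$ of differentials with $\|\varphi\|=\int_X|\varphi|<\infty$, then $f$ is uniquely extremal (see \cite{GL}). Strebel \cite{Strebel} discovered that for infinite area the map may fail to be extremal, and that it may be extremal without being uniquely extremal.

Two classical sources of differentials of infinite area are the lifts to infinite coverings and the differentials of restricted growth in the disk. In both settings extremality is well understood. This paper is about uniqueness.

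Let $S$ be a hyperbolic surface of finite type, i.e., a compact surface with finitely many punctures. Let $f_0$ be a Teichm\"uller map of $\varphi_0\in A(S)$, and let $f$ be its lift to a connected, unbranched covering $\pi:X\to S$. Ohtake \cite{Ohtake} showed that $f$ is extremal for abelian coverings, and McMullen \cite{McMullen} proved that $f$ is extremal if and only if the covering is amenable. Uniqueness is more delicate. It was a long-standing conjecture that an affine map of $\C\setminus(\Z+i\Z)$, which is a $\Z^2$-covering of a punctured torus, is uniquely extremal. Markovi\'c \cite{Markovic} proved this conjecture. To our knowledge, the counterpart of McMullen's theorem for unique extremality has remained open. Our main result provides it (see Corollary \ref{cor:regular}).

\begin{theorem}
\label{thm:intro-regular}
Let $\pi:X\to S$ be a regular covering with group $G$. The lift $f$ is uniquely extremal if and only if $G$ is finite or contains $\Z$ or $\Z^2$ with finite index. When $S$ is compact, this holds if and only if $X$ is parabolic.
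\end{theorem}

For instance, the lift to a $\Z^3$-covering is always extremal and never uniquely extremal. In this case the Teichm\"uller space $T(S)$ is isometrically embedded in $T(X)$, but any two of its points are joined by more than one geodesic of $T(X)$ (see Corollary \ref{cor:geodesics}).

The coset graph of an arbitrary covering is the Schreier graph of $\pi_1(X)$ in $\pi_1(S)$ for a finite generating set. We call the covering {\it recurrent} if the simple random walk on this graph is recurrent. Theorem \ref{thm:intro-regular} is deduced from the following statement (see Theorem \ref{thm:covers}).

\begin{theorem}
\label{thm:intro-covers}
Let $\pi:X\to S$ be any covering. If $f$ is uniquely extremal, then $\pi$ is recurrent. The converse holds if $\varphi_0$ has a zero of odd order in $S$. It also holds, for every $\varphi_0$, if the coset graph has at most quadratic growth.
\end{theorem}

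A generic $\varphi_0$ has a simple zero once $\dim A(S)\geq2$. We do not decide the converse for irregular coverings of faster growth when all zeros of $\varphi_0$ have even order.

The second setting goes back to Sethares \cite{Sethares}. For $\varphi$ holomorphic in $\D$, put $I(r)=\int_0^{2\pi}|\varphi(re^{i\theta})|d\theta$. If $I(r)=O(1/(1-r))$, then $f$ is extremal by Reich and Strebel \cite{RS74} and uniquely extremal by Hayman and Reich \cite{HR}. Extremality persists under much weaker growth conditions (see Huang \cite{Huang} and Yao \cite{Yao}). We determine where uniqueness stops (see Theorem \ref{thm:growth} and Example \ref{ex:sharp}).

\begin{theorem}
\label{thm:intro-growth}
Let $m:[0,\infty)\to(0,\infty)$ be non-decreasing. The condition
\begin{equation}
\label{eq:growth}
(1-r)I(r)\leq m\Big(\log\frac1{1-r}\Big),\qquad 0\leq r<1,
\end{equation}
implies unique extremality if and only if $\int_0^\infty dt/m(t)=\infty$.
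\end{theorem}

In particular, $I(r)=O(\frac1{1-r}\log\frac1{1-r})$ is sufficient.

Our approach to uniqueness resembles an argument of \v Sari\'c and Shima \cite{SS}, who extended Minsky's inequality \cite{Minsky} to all Riemann surfaces. They control an intersection number at infinity by splitting off a part of a foliation, realizing that part by a finite-area differential, and bounding the error by a Dirichlet integral. We work with foliations of infinite area, which we truncate by a slowly varying weight. The area of the truncation is then large, but the error is a weighted Dirichlet integral of the weight alone (see Proposition \ref{prop:realization}). When this integral is small, Minsky's inequality is close to an equality, and this rules out competing maps. In \S 5 we construct a competing map when a similar integral stays away from zero.

\section{Quadratic differentials of infinite area}

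Fix $X$ and $\varphi$, and let $X^*$ be the complement of the zeros of $\varphi$. The natural parameters $w=u+iv$ are unique up to $w\mapsto\pm w+const$. They define a flat metric on $X^*$ with area form $dA=|\varphi|$. Gradients, divergences and $L^p$-norms refer to this metric, and $\db=\partial/\partial\bar w$.

A {\it vector field} $V=V^1+iV^2$ on $X^*$ is given by a complex-valued function in each natural parameter, and it changes sign together with $w$. If $\chi$ is a real function, then $\db\chi=\frac12\nabla\chi$ is a vector field. The derivatives $\partial V$, $\db V$ and the complex product of two vector fields are functions on $X^*$. We use the norm $|\nabla V|^2=|V_u|^2+|V_v|^2=2|\partial V|^2+2|\db V|^2$. A {\it test field} is a smooth vector field with compact support in $X^*$. For a test field, Stokes' theorem for the form $\bar V dV$ gives $\|\partial V\|_2=\|\db V\|_2$. Hence
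\begin{equation}
\label{eq:korn}
\|\nabla V\|_2=2\|\db V\|_2 .
\end{equation}

Let $\lambda(z)|dz|$ be the hyperbolic metric on $X$, normalized by $\lambda=1/(1-|z|^2)$ on $\D$. For $p\in X^*$, let $\exp_p$ be the inverse of a natural parameter that vanishes at $p$.

\begin{definition}
The {\it hyperbolic radius} of $\varphi$ is the function $\delta=|\varphi|^{1/2}/\lambda$. The {\it flat radius} $\rho(p)$ is the largest $r$ such that $\exp_p$ extends to a local isometry from $\{|w|<r\}$ to $X^*$.
\end{definition}

The Schwarz lemma gives $\rho\leq\delta<\infty$. It follows from the definition that $\rho$ is $1$-Lipschitz and does not exceed the flat distance to any zero of $\varphi$.

\begin{definition}
A {\it cutoff} is a locally Lipschitz function $\chi:X^*\to[0,1]$ such that $\int\chi^2dA<\infty$ and
$$
E(\chi):=\int_{X^*}\delta^2|\nabla\chi|^2dA<\infty .
$$
Given a cutoff $\chi$ and $\psi\in A(X)$, write $\psi=s^2\varphi$ with $s$ measurable and put
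$$
\Delta(\psi,\chi)=\int_{X^*}\min_\pm|s\pm\chi|^2dA .
$$
\end{definition}

We regard $\chi|dv|$ as a truncation of the horizontal foliation of $\varphi$. It has a finite Dirichlet integral, but its transverse measure varies along the leaves. The number $\Delta(\psi,\chi)$ is the Dirichlet integral of the difference between this truncation and the horizontal foliation $\F_\psi=|\im\sqrt\psi|$.

The letters $C$ and $c$ denote positive constants that may change from line to line.

\section{The intersection numbers and unique extremality}

In this section we show that $f$ is uniquely extremal if the truncations can be realized with small error.

For a quasiconformal map $g$ of $X$ and a real covector $\xi$, put $Q_g(\xi)=J_g\,|\xi\circ(Dg)^{-1}|^2$, where $J_g$ is the Jacobian. At almost every point, $Q_g$ is a quadratic form of determinant one. Its larger eigenvalue is the dilatation of $g$, and it determines the Beltrami coefficient of $g$. The Dirichlet integral of the image of $\F_\psi$ is
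$$
D(g_*\F_\psi)=\int_{X^*}Q_g(\im\sqrt\psi)\,dA .
$$
For the Teichm\"uller map, $Q_f(\xi_1du+\xi_2dv)=K^{-1}\xi_1^2+K\xi_2^2$.

By \cite[Proposition 6.1 and Theorem 3.2]{SS}, two proper measured foliations with finite Dirichlet integrals on any hyperbolic surface satisfy $i(\F,\G)^2\leq D(\F)D(\G)$. If $g_1$ and $g_2$ are equivalent, then $(g_1)_*\F_{-\psi}$ and $(g_2)_*\F_\psi$ have intersection number $i(\F_{-\psi},\F_\psi)=\|\psi\|$. We need the resulting inequality for maps that are not smooth.

\begin{proposition}[Minsky's inequality]
\label{prop:minsky}
Let $g_1,g_2:X\to Y$ be equivalent quasiconformal maps. For all $\psi\in A(X)$ and $t>0$,
$$
2\|\psi\|\leq t\,D((g_1)_*\F_{-\psi})+t^{-1}D((g_2)_*\F_\psi).
$$
\end{proposition}

\begin{proof}
For $t=1$ this is a theorem of Sagman and \v Sari\'c \cite[Theorem 1.8]{SagS}, written there in terms of Beltrami coefficients. For general $t$, let $a:X\to X_t$ be the map $x+iy\mapsto t^{1/2}x+it^{-1/2}y$ in the natural parameters of $\psi$. Apply the case $t=1$ to $g_1\circ a^{-1}$, $g_2\circ a^{-1}$ and the terminal differential of $a$.
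\end{proof}

The next statement is a form of Reich's criterion (see \cite[Theorem A]{Reich}, and \cite{BLMM} for the converse).

\begin{proposition}
\label{prop:criterion}
Assume that there are cutoffs $\chi_n$ and differentials $\psi_n\in A(X)$ such that $\chi_n\to1$ pointwise and $\Delta(\psi_n,\chi_n)\to0$. Then $f$ is uniquely extremal.
\end{proposition}

\begin{proof}
Let $g$ be a $K$-quasiconformal map equivalent to $f$. Write $\psi_n=s_n^2\varphi$ with $\re s_n\geq0$, so that $\Delta(\psi_n,\chi_n)=\|s_n-\chi_n\|_2^2$. Since $\re\sqrt{\psi_n}=\re s_n\,du-\im s_n\,dv$, we have
\begin{equation}
\label{eq:vertical}
K\,D(f_*\F_{-\psi_n})=\|\psi_n\|+(K^2-1)\int(\im s_n)^2dA\leq\|\psi_n\|+K^2\Delta(\psi_n,\chi_n).
\end{equation}
Put $\xi_n=\im s_n\,du+\re s_n\,dv$. Proposition \ref{prop:minsky} with $g_1=f$, $g_2=g$ and $t=K$ gives
$$
\int\big(|\xi_n|^2-K^{-1}Q_g(\xi_n)\big)dA\leq K^2\Delta(\psi_n,\chi_n).
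$$
The integrand is non-negative. Along a subsequence, $s_n\to1$ almost everywhere, so Fatou's lemma gives $Q_g(dv)=K$ almost everywhere. Since $Q_g\leq K|\cdot|^2$ and $\det Q_g=1$, we get $Q_g=Q_f$. Thus $g^{-1}\circ f$ is conformal. It has a lift that fixes the unit circle pointwise, and therefore $g=f$.
\end{proof}

\begin{remark}
The preprint \cite{SagS} can be avoided here. For $h=g^{-1}\circ f$, the main inequality of Reich and Strebel (see \cite{RS74} and \cite[Chapter 4]{GL}) states that $\|\psi\|\leq D(h_*\F_{-\psi})$ for all $\psi\in A(X)$. The form $P=KQ_f-Q_h$ is non-negative because $g^{-1}$ is $K$-quasiconformal. By (\ref{eq:vertical}), $\int P(\re\sqrt{\psi_n})dA\to0$, so $P(du)=0$ almost everywhere. Then $Q_h$ is diagonal with $Q_h(du)=1$, and $h$ is conformal.
\end{remark}

\section{The realization of truncated foliations}

We now produce $\psi$ from $\chi$. The first lemma is a standard consequence of a weighted Cauchy formula and the Poincar\'e series.

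\begin{lemma}
\label{lem:cauchy}
Let $q$ be an integrable measurable quadratic differential on $X$. Assume that the distribution $q_{\bar z}$ is locally integrable and $N=\int_X\lambda^{-1}|q_{\bar z}|dxdy<\infty$. Then there is $\psi\in A(X)$ with $\int_X|\psi-q|\leq2N$.
\end{lemma}

\begin{proof}
Lift $q$ to $\D$, and let $F$ be a fundamental polygon of $\Gamma$. Define
$$
r_0(z)=\frac1\pi\int_F\frac{q_{\bar\zeta}(\zeta)}{z-\zeta}\Big(\frac{1-|\zeta|^2}{1-\bar\zeta z}\Big)^3d^2\zeta .
$$
The substitution $t=(z-\zeta)/(1-\bar\zeta z)$ gives
$$
\int_\D\frac{(1-|\zeta|^2)^3}{|z-\zeta||1-\bar\zeta z|^3}d^2z=(1-|\zeta|^2)\int_\D\frac{d^2t}{|t|}=2\pi(1-|\zeta|^2).
$$
Hence $\int_\D|r_0|\leq2N$. Moreover, $(r_0)_{\bar z}$ equals $q_{\bar z}$ on $F$ and zero elsewhere. The series $r=\sum_{\gamma\in\Gamma}(r_0\circ\gamma)(\gamma')^2$ converges in $L^1_{loc}$ to a quadratic differential on $X$ with $\int_X|r|\leq2N$ and $r_{\bar z}=q_{\bar z}$. By Weyl's lemma, $\psi=q-r$ is holomorphic.
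\end{proof}

Applying the lemma to $\chi^2\varphi$ would give an error that is linear in $\nabla\chi$. We need a quadratic error, so we first correct $\chi$ in $L^2$ by H\"ormander's duality argument \cite{Hormander}.

\begin{proposition}
\label{prop:realization}
Let $\chi$ be a cutoff, and let $b$ be a measurable vector field with $\int\delta|b|dA<\infty$. Assume that
\begin{equation}
\label{eq:dual}
\Big|\int(\db\chi-b)V\,dA\Big|\leq M\|\nabla V\|_2
\end{equation}
for all test fields $V$. Then there is $\psi\in A(X)$ with
$$
\Delta(\psi,\chi)\leq20M^2+4E(\chi)+8\int\delta|b|\,dA .
$$
\end{proposition}

\begin{proof}
By (\ref{eq:korn}) and (\ref{eq:dual}), the functional $\db V\mapsto-\int(\db\chi-b)VdA$ is well-defined on a subspace of $L^2$ and has norm at most $2M$. Thus there is a function $e$ with
$$
\|e\|_2\leq2M,\qquad\db e=\db\chi-b
$$
in the sense of distributions on $X^*$. Put $\eta=\chi^2-2\chi e$ and $q=\eta\varphi$. Then $\eta\in L^1\cap L^2$, and
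$$
\db\eta=2\chi b-2e\,\db\chi .
$$
It follows that
$$
N:=\int_{X^*}\lambda^{-1}|q_{\bar z}|dxdy=\int\delta|\db\eta|dA\leq2\int\delta|b|dA+2M\sqrt{E(\chi)} .
$$

We check that $q_{\bar z}$ has no singular part at a zero of $\varphi$. In a local coordinate $z$ centered at the zero, $q$ is square-integrable, because $|q|^2dxdy=|\eta|^2|\varphi(z)|dA$. Multiply a test function by a smooth function that vanishes on $|z|\leq\epsilon$, equals $1$ on $|z|\geq2\epsilon$, and has gradient $O(1/\epsilon)$. The extra term in the integration by parts is at most $C(\int_{|z|<2\epsilon}|q|^2dxdy)^{1/2}$, which tends to zero with $\epsilon$.

Lemma \ref{lem:cauchy} now gives $\psi=s^2\varphi\in A(X)$ with $\|s^2-\eta\|_1\leq2N$. Since $(\chi-e)^2=\eta+e^2$ and $\min_\pm|s\pm t|^2\leq|s^2-t^2|$, we obtain
$$
\Delta(\psi,\chi)\leq2\|s^2-(\chi-e)^2\|_1+2\|e\|_2^2\leq4N+16M^2 .
$$
The statement follows from $8M\sqrt{E}\leq4M^2+4E$.
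\end{proof}

\section{The construction of competing maps}

In this section we give a necessary condition for unique extremality that applies to every $X$ and $\varphi$. For a compact set $B\subset X^*$, define
$$
\mathrm{cap}(B)=\inf_\chi\int_{X^*}\rho^2|\nabla\chi|^2dA,
$$
where $\chi$ runs over the Lipschitz functions with compact support in $X^*$ such that $\chi\geq1$ on $B$.

\begin{theorem}
\label{thm:competitor}
If $\mathrm{cap}(B)>0$ for some compact $B\subset X^*$, then $f$ is not uniquely extremal.
\end{theorem}

The competing map moves points along a vector field obtained from the equilibrium potential of $B$. Potential theory was applied to the related question of extremality by Barrett and Diller \cite{BD}.

\begin{lemma}
\label{lem:field}
If $\mathrm{cap}(B)>0$, then there are a smooth vector field $W\not\equiv0$ on $X^*$ and a constant $C_0$ such that, at every point,
\begin{equation}
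\label{eq:riccati}
|\nabla W|^2+\rho^{-2}|W|^2\leq C_0\dv W .
\end{equation}
\end{lemma}

\begin{proof}
We first find a weak solution by the usual logarithmic substitution. Take a minimizing sequence $\chi_n$ for $\mathrm{cap}(B)$, truncated to have values in $[0,1]$. The admissible class is convex, so $\rho\nabla\chi_n$ is Cauchy in $L^2$ by the parallelogram law. A subsequence converges in $W^{1,2}_{loc}$ to a function $U$ with $0\leq U\leq1$ and $\int\rho^2|\nabla U|^2dA=\mathrm{cap}(B)>0$.

If $\beta\geq0$ is Lipschitz with compact support, then $\chi_n+t\beta$ is admissible for all $t>0$. Hence $\int\rho^2\nabla U\cdot\nabla\beta\,dA\geq0$. By approximation, this holds for all non-negative $\beta\in W^{1,2}$ with compact support. Replacing $\beta$ by $\beta/(1+U)$, we see that the non-zero field $Z=-\rho^2\nabla U/(1+U)\in L^2_{loc}$ satisfies
\begin{equation}
\label{eq:weak}
\dv Z\geq\rho^{-2}|Z|^2
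\end{equation}
in the sense of distributions.

Next we smooth $\rho$. Let $\tau\geq0$ be a smooth function on $[0,\infty)$ that vanishes on $[1/25,\infty)$ and has $\tau(0)>0$. Put
$$
\sigma_0(p)=\int_{|w|<\rho(p)/2}\frac1{\rho(\exp_pw)}\,\tau\Big(\frac{|w|^2}{\rho(\exp_pw)^2}\Big)d^2w .
$$
Since $\rho$ is $1$-Lipschitz, the integrand vanishes for $|w|>\rho(p)/4$, and $\sigma_0\geq c\rho$. For nearby points $p$ we may integrate in one fixed chart, where only the factor $|w|^2$ depends on $p$. Thus $\sigma_0$ is smooth and $|\nabla^j\sigma_0|\leq C_j\rho^{1-j}$. A small multiple $\sigma$ of $\sigma_0$ satisfies
$$
c\rho\leq\sigma\leq\rho/10,\qquad|\nabla\sigma|\leq1/10,\qquad|\nabla^2\sigma|\leq C/\rho .
$$

Finally, we average $Z$ at the scale $\sigma$ in a way that respects the divergence. Let $\theta\geq0$ be a smooth radial function supported in the unit disk, with integral $1$ and $|\nabla\theta|^2\leq C\theta$. The square of a suitable bump function will do. Pull everything back by $\exp_p$. For $|a|\leq1$, the map $\Phi_a(w)=w+\sigma(w)a$ is a diffeomorphism from $\{|w|<\rho(p)/2\}$ into $\{|w|<\rho(p)\}$ with Jacobian $J_a\geq1/2$. Define
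$$
Z_a=J_a(D\Phi_a)^{-1}(Z\circ\Phi_a),\qquad W=\int\theta(a)Z_a\,d^2a,\qquad H=\rho^{-2}\int\theta(a)|Z\circ\Phi_a|^2d^2a .
$$
Since $\theta$ is even, $W$ is a well-defined vector field on $X^*$ and $H$ is a well-defined function. Note that $H\not\equiv0$. The change of variables formula gives $\dv Z_a=J_a(\dv Z)\circ\Phi_a$. Together with (\ref{eq:weak}) and $\rho\circ\Phi_a\leq2\rho$, this implies $\dv W\geq H/8$.

Substitute $w'=\Phi_a(w)$ in the integral for $W$. We obtain $W(w)=\int k(w,w')Z(w')d^2w'$, where
$$
k(w,w')=\frac{\theta(a)}{\sigma(w)^2}\,\mathrm{adj}\big(I+a\otimes\nabla\sigma(w)\big),\qquad a=\frac{w'-w}{\sigma(w)} .
$$
Thus $W$ is smooth, and the same substitution shows that $H$ is continuous. The bounds on $\sigma$ give $|k|\leq C\sigma^{-2}\theta(a)$ and $|\nabla_wk|\leq C\sigma^{-3}(\theta+|\nabla\theta|)(a)$. Therefore
$$
|\nabla W|+\rho^{-1}|W|\leq\frac C\rho\int_{|a|\leq1}\sqrt{\theta(a)}\,|Z\circ\Phi_a|\,d^2a\leq C\sqrt H .
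$$
This proves (\ref{eq:riccati}), and $W\not\equiv0$ because $\dv W\geq H/8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:competitor}]
Since $\dv W\leq\sqrt2|\nabla W|$, inequality (\ref{eq:riccati}) implies that $|\nabla W|$ and $|W|/\rho$ are bounded. Let $V=-W^1+iW^2$. For $t>0$ so small that $t|V|\leq\rho/2$ and $t|\nabla V|\leq1/2$, define
$$
h_t(p)=\exp_p(tV(p)).
$$
In natural parameters $Dh_t=I+t\nabla V$, so $h_t$ is a local diffeomorphism of $X^*$ with bounded dilatation.

The metric $|dw|/\rho$ is complete, since a path of length less than $1/3$ from $p$ stays in the compact set $\exp_p\{|w|\leq\rho(p)/2\}$. The map $h_t$ multiplies lengths in this metric by at least $1/3$, so it is a covering map. It is homotopic to the identity through the maps $h_s$, $0\leq s\leq t$. Hence it is a diffeomorphism of $X^*$.

The maps $h_s$ move a point by at most half of its flat distance to any zero. They therefore extend to quasiconformal homeomorphisms of $X$ that fix the zeros. By the Schwarz lemma for $\exp_p$, the paths $s\mapsto h_s(p)$ have uniformly bounded hyperbolic lengths. Thus $h_t$ has a lift that is the identity on the unit circle, and $f\circ h_t$ is equivalent to $f$.

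The matrix $\mathrm{diag}(K,1)$ has distinct singular values. Hence the logarithm of the dilatation of $\mathrm{diag}(K,1)(I+A)$ is smooth near $A=0$, and it equals $\log K+A_{11}-A_{22}+O(|A|^2)$. We have $V^1_u-V^2_v=-\dv W$. By (\ref{eq:riccati}), the logarithm of the dilatation of $f\circ h_t$ at any point of $X^*$ is at most
$$
\log K-t\dv W+C_Kt^2|\nabla W|^2\leq\log K-\frac t2\dv W\leq\log K
$$
for all small $t$. Since $W\not\equiv0$, we have $f\circ h_t\neq f$ for small $t>0$.
\end{proof}

\section{The lifts to covering surfaces}

Let $\pi:X\to S$ and $\varphi_0\in A(S)$ be as in the introduction. The lift $f$ is the Teichm\"uller map of $\varphi=\pi^*\varphi_0$. In this section, the constants in the estimates on triangles depend only on $(S,\varphi_0)$.

The zeros of $\varphi_0$ and the punctures of $S$ form a non-empty finite set. It is the vertex set of a decomposition of the flat surface into Euclidean triangles (see \cite[\S4]{MS}). We remove the vertices and lift the triangles to $X^*$. The resulting {\it tiles} form a locally finite decomposition of $X^*$ and have finitely many shapes. Let $\G$ be the dual graph. Collapsing the lifts of a spanning tree of the dual graph on $S$ turns $\G$ into a coset graph of $\pi$. Thus $\G$ is roughly isometric to every coset graph. Recurrence and quadratic growth are invariant under rough isometries of graphs of bounded degree (see \cite[\S3]{Woess}).

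For a finitely supported function $\xi$ on the set of tiles, let $\epsilon_T$ be the maximum of $|\xi(T)-\xi(T')|$ over the tiles $T'$ that share a side with $T$. We use the capacity test for recurrence \cite[\S2]{Woess}. If $\G$ is transient, then $\sum_T\epsilon_T^2$ has a positive lower bound over all $\xi$ with $\xi(T_0)\geq1$, where $T_0$ is a fixed tile. If $\G$ is recurrent, then the sum can be made arbitrarily small with $0\leq\xi\leq1$ and $\xi=1$ on any given finite set.

\begin{lemma}
\label{lem:tiles}
Let $\xi$ be finitely supported with values in $[0,1]$. There is a cutoff $\chi$ that equals $1$ on each tile $T$ with $\xi(T)=1$ and $\epsilon_T=0$, and there is $\psi\in A(X)$ such that
\begin{equation}
\label{eq:log}
\Delta(\psi,\chi)\leq C\sum_{\epsilon_T>0}\epsilon_T^2\Big(1+\log\frac1{\epsilon_T}\Big).
\end{equation}
If $\varphi_0$ has a zero of odd order in $S$, then $\psi$ can be chosen with $\Delta(\psi,\chi)\leq C\sum_T\epsilon_T^2$.
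\end{lemma}

\begin{proof}
On a tile, let $d$ be the Euclidean distance to the set of its vertices. We claim that
\begin{equation}
\label{eq:delta}
\delta\leq Cd^{1/3}.
\end{equation}
The function $\delta$ is lifted from $S$. Near a vertex $z=0$ where $\varphi_0$ has order $k$, the flat distance to the vertex is comparable to $|z|^{(k+2)/2}$. At a zero in $S$ we have $k\geq1$ and $\delta\asymp|z|^{k/2}$. At a puncture we have $k\geq-1$ and $\delta\asymp|z|^{(k+2)/2}\log(1/|z|)$. This proves (\ref{eq:delta}).

Assign to each side the average of $\xi$ over the two adjacent tiles. Let $\xi_1,\xi_2,\xi_3$ be the values on the sides of $T$, and let $\beta_j$ be the barycentric coordinate that vanishes on the $j$-th side. On $T$, define
$$
\chi=\frac{\xi_1\beta_2\beta_3+\xi_2\beta_3\beta_1+\xi_3\beta_1\beta_2}{\beta_2\beta_3+\beta_3\beta_1+\beta_1\beta_2}.
$$
Then $\chi=\xi_j$ on the $j$-th side, so $\chi$ is locally Lipschitz on $X^*$. It vanishes outside finitely many tiles. The denominator is comparable to $d$, which gives $|\nabla\chi|\leq C\epsilon_T/d$ on $T$. Since $d^{-4/3}$ is integrable on a triangle, (\ref{eq:delta}) implies
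\begin{equation}
\label{eq:E}
E(\chi)\leq C\sum_T\epsilon_T^2 .
\end{equation}

Choose a natural parameter on each tile. Let $V$ be a test field, let $V_T$ be its mean over $T$, and put $c_T=\int_T\db\chi\,dA$. Then $|c_T|\leq C\epsilon_T$. We have $1/d\in L^{3/2}(T)$, and the Sobolev--Poincar\'e inequality bounds $V-V_T$ in $L^3(T)$. Hence
\begin{equation}
\label{eq:mean}
\Big|\int_T\db\chi\,V\,dA-c_TV_T\Big|\leq C\epsilon_T\|\nabla V\|_{L^2(T)} .
\end{equation}
It remains to handle the terms $c_TV_T$.

\vskip .2 cm

Assume first that $\varphi_0$ has a zero of odd order in $S$. From any triangle of $S$, choose a chain of adjacent triangles that goes to this zero, turns once around it, and returns the same way. The chain is null-homotopic in $S$, so its lifts are closed. Thus each tile $T$ lies on a closed chain of bounded length along which $dw$ continues to $-dw$.

By the trace and Poincar\'e inequalities, the mean of $V$ over a tile $T'$ differs from its mean over any side by at most $C\|\nabla V\|_{L^2(T')}$. Following the chain, we pass from $V_T$ to $-V_T$. Hence $2|V_T|\leq C\sum_{T'}\|\nabla V\|_{L^2(T')}$, where the sum is over the chain. A tile belongs to a bounded number of these chains, so $\sum_T|V_T|^2\leq C\|\nabla V\|_2^2$. By (\ref{eq:mean}) and the Cauchy--Schwarz inequality, (\ref{eq:dual}) holds with $b=0$ and $M^2\leq C\sum_T\epsilon_T^2$. Proposition \ref{prop:realization} and (\ref{eq:E}) give the last statement of the lemma.

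\vskip .2 cm

In general, we cancel $c_T$ near a vertex, where $\delta$ is small. Suppose $\epsilon_T>0$. Place a vertex of $T$ at $w=0$, and let $t=\epsilon_T^3\leq1$. Define $b=c_T/\mathrm{area}(tT)$ on the triangle $tT\subset T$. Let $b=0$ outside these small triangles. By (\ref{eq:delta}),
\begin{equation}
\label{eq:b}
\int_T\delta|b|\,dA\leq C\epsilon_Tt^{1/3}=C\epsilon_T^2 .
\end{equation}
We have $\int_TbVdA=c_TV_{tT}$, where $V_{sT}$ is the mean of $V$ over $sT$. This is also the mean of $V(sw)$ over $T$, so $|\frac d{ds}V_{sT}|\leq Cs^{-2}\int_{sT}|\nabla V|dA$. Integrating over $t\leq s\leq1$ gives
$$
|V_T-V_{tT}|\leq C\int_T\frac{|\nabla V|}{\max(t,|w|)}dA\leq C\Big(1+\log\frac1t\Big)^{1/2}\|\nabla V\|_{L^2(T)} .
$$
Together with (\ref{eq:mean}), this shows that (\ref{eq:dual}) holds with $M^2$ bounded by the right side of (\ref{eq:log}). Now apply Proposition \ref{prop:realization}, (\ref{eq:E}) and (\ref{eq:b}).
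\end{proof}

\begin{theorem}
\label{thm:covers}
Let $f$ be the lift of a Teichm\"uller map of $\varphi_0\in A(S)$ to a covering $\pi:X\to S$.
\begin{enumerate}
\item If $\pi$ is not recurrent, then $f$ is not uniquely extremal.
\item If $\pi$ is recurrent and $\varphi_0$ has a zero of odd order in $S$, then $f$ is uniquely extremal.
\item If the balls of radius $r$ about a vertex of the coset graph have $O(r^2)$ vertices, then $f$ is uniquely extremal.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $B_T\subset T$ be the convex hull of the middle thirds of the sides of $T$. This set is compact in $X^*$. Since $\rho$ is lifted from $S$, we have $\rho\geq c$ on all $B_T$. Let $\chi$ be admissible for $\mathrm{cap}(B_{T_0})$, and let $\xi(T)$ be the mean of $\chi$ over $B_T$. Then $\xi$ is finitely supported and $\xi(T_0)\geq1$.

The number $\xi(T)$ differs from the mean of $\chi$ over the middle third of any side of $T$ by at most $C\|\rho\nabla\chi\|_{L^2(B_T)}$. Therefore $\sum_T\epsilon_T^2\leq C\int\rho^2|\nabla\chi|^2dA$. Transience implies $\mathrm{cap}(B_{T_0})>0$, and Theorem \ref{thm:competitor} applies.

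(2) Choose functions $\xi_n$ that equal $1$ on the ball of radius $n$ about $T_0$ and have $\sum_T\epsilon_T^2\to0$. Apply Lemma \ref{lem:tiles} and Proposition \ref{prop:criterion}.

(3) Fix $n\geq2$, and let $N$ be so large that $L=\sum_{j=n}^N1/j\geq1$. We let $\xi$ be a function of the distance from $T_0$ in $\G$. It equals $1$ on $[0,2^n]$, it decreases linearly by the amount $1/(jL)$ on $[2^j,2^{j+1}]$ for $n\leq j\leq N$, and it vanishes afterwards. There are $O(4^j)$ tiles whose distance lies in $[2^j,2^{j+1}]$, and they satisfy $\epsilon_T\leq4\cdot2^{-j}/(jL)$. All other tiles have $\epsilon_T=0$. The function $x^2(1+\log\frac1x)$ increases on $(0,1]$, so (\ref{eq:log}) gives
$$
\Delta(\psi,\chi)\leq C\sum_{j=n}^N\frac{j+\log L}{j^2L^2}\leq C\Big(\frac1L+\frac{\log L}{L^2}\Big),
$$
where $C$ now also depends on the growth constant. This tends to zero as $N\to\infty$. Since $n$ is arbitrary, Proposition \ref{prop:criterion} applies.
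\end{proof}

\begin{corollary}
\label{cor:regular}
Let $\pi$ be regular with group $G$. Then $f$ is uniquely extremal if and only if $G$ is virtually trivial, $\Z$ or $\Z^2$. For compact $S$, this is equivalent to the parabolicity of $X$.
\end{corollary}

\begin{proof}
The coset graph is a Cayley graph of the finitely generated group $G$. By a theorem of Varopoulos (see \cite[Theorem 3.24]{Woess}), it is recurrent exactly for the listed groups. These groups have at most quadratic growth, so the first claim follows from parts (1) and (3) of Theorem \ref{thm:covers}. If $S$ is compact, then $X$ has bounded geometry and is roughly isometric to the coset graph. By Kanai \cite{Kanai}, $X$ is then parabolic if and only if the graph is recurrent.
\end{proof}

\begin{corollary}
\label{cor:geodesics}
Let $\pi$ be regular with an amenable group $G$, and let $x\neq y$ be points of $T(S)\subset T(X)$. The geodesic of $T(X)$ from $x$ to $y$ is unique if and only if $G$ is virtually trivial, $\Z$ or $\Z^2$.
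\end{corollary}

\begin{proof}
We may assume that $x$ is the basepoint. Then $y$ is represented by the lift of a Teichm\"uller map, which is extremal by \cite{McMullen}. By Earle, Kra and Krushkal \cite[Theorem 6]{EKK}, the geodesic to the class of an extremal map is unique if and only if the map is uniquely extremal and its Beltrami coefficient has constant modulus. Apply Corollary \ref{cor:regular}.
\end{proof}

\section{The growth of quadratic differentials on the unit disk}

We now take $X=\D$ and prove Theorem \ref{thm:intro-growth}. The sufficient condition does not require a monotone majorant, and it places no restriction on the zeros of $\varphi$.

\begin{theorem}
\label{thm:growth}
Let $\varphi\neq0$ be holomorphic in $\D$. If
$$
\int_{1/2}^1\frac{dr}{(1-r)^2I(r)}=\infty,
$$
then the Teichm\"uller maps of $\varphi$ are uniquely extremal.
\end{theorem}

\begin{proof}
The bottom of the spectrum of the hyperbolic plane of curvature $-1$ is $1/4$. Equivalently, $\int_\D F^2\lambda^2dxdy\leq\int_\D(F_x^2+F_y^2)dxdy$ for compactly supported Lipschitz functions $F$. Take $F=|V|$ for a test field $V$. Since $\lambda^2dxdy=\delta^{-2}dA$ and the Dirichlet integral is conformally invariant, we get $\|V/\delta\|_2\leq\|\nabla V\|_2$. Thus every cutoff $\chi$ satisfies (\ref{eq:dual}) with $b=0$ and $M=\frac12\sqrt{E(\chi)}$. Proposition \ref{prop:realization} gives $\psi\in A(\D)$ with $\Delta(\psi,\chi)\leq9E(\chi)$.

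Put $t=\log\frac1{1-r}$ and $m_0(t)=(1-r)I(r)$. The assumption says that $\int^\infty dt/m_0=\infty$. If $\chi$ is a Lipschitz function of $t$ that vanishes for large $t$, then
$$
E(\chi)=\int_\D(1-r^2)^2|\varphi|\frac{\chi'(t)^2}{(1-r)^2}\,r\,drd\theta\leq4\int_0^\infty\chi'(t)^2m_0(t)\,dt .
$$
For $n\geq1$, take $\chi_n=1$ for $t\leq n$ and $\chi_n(t)=\max\{0,1-\frac1n\int_n^tds/m_0(s)\}$ for $t\geq n$. Then $E(\chi_n)\leq4/n$, and Proposition \ref{prop:criterion} applies.
\end{proof}

This proves Theorem \ref{thm:intro-growth} when the integral diverges. The following example covers the other case. It is modeled on the parabolic regions studied by Reich and Strebel \cite{RS70}.

\begin{example}
\label{ex:sharp}
Let $m$ be positive and non-decreasing with $\int_0^\infty dt/m<\infty$. We construct $\varphi$ that satisfies (\ref{eq:growth}) and whose Teichm\"uller maps are not uniquely extremal.

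Set $m(t)=m(0)$ for $t<0$, and define
$$
y(t)=\int_0^\infty\frac{e^{-s}}{m(t-s)}ds,\qquad\ell=-\log y .
$$
Then $y\geq1/m$, and $y'=1/m-y$ almost everywhere. Hence $\ell$ is non-decreasing and $1$-Lipschitz, and $e^\ell\leq m$. Fubini's theorem gives $\int_0^\infty e^{-\ell}dt<\infty$. The entire function
$$
P(\zeta)=\frac1{\sqrt\pi}\int_{-\infty}^\infty\ell(s)e^{-(\zeta-s)^2}ds
$$
satisfies $|P(\zeta)-\ell(\re\zeta)|\leq C$ and $|P'(\zeta)|\leq C$ on the strip $|\im\zeta|<\pi/2$.

Identify $\D$ with this strip by $\zeta=\log\frac{1+z}{2(1-z)}$, and let $\varphi=c_0e^{P(\zeta)}d\zeta^2$. On $|z|=r$ we have $\re\zeta\leq t=\log\frac1{1-r}$. Therefore
$$
I(r)\leq Cc_0m(t)\int_0^{2\pi}\frac{d\theta}{|1-r^2e^{2i\theta}|^2}\leq\frac{2\pi Cc_0\,m(t)}{1-r},
$$
and (\ref{eq:growth}) holds for a small $c_0>0$.

The differential $\varphi$ has no zeros. Since $P'$ is bounded, there is $\epsilon\in(0,1/2)$ such that $|e^{(P(\zeta)-P(\zeta_0))/2}-1|\leq1/2$ whenever $|\im\zeta_0|\leq1$ and $|\zeta-\zeta_0|\leq\epsilon$. On such a disk the natural parameter is injective, and its image contains the disk of radius $\frac\epsilon2|c_0e^{P(\zeta_0)}|^{1/2}$ about the image of $\zeta_0$. Hence $\rho^2\geq c\,e^{\ell(\re\zeta)}$ for $|\im\zeta|\leq1$.

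Let $B$ be the segment $[-i,i]$ in the strip, and let $\chi$ be admissible for $\mathrm{cap}(B)$. The Cauchy--Schwarz inequality on the horizontal rays from $B$ gives
$$
\int\rho^2|\nabla\chi|^2dA\geq c\int_{-1}^1\int_0^\infty e^{\ell(s)}\Big|\frac{\partial\chi}{\partial s}(s+i\tau)\Big|^2dsd\tau\geq2c\Big(\int_0^\infty e^{-\ell}ds\Big)^{-1}>0 .
$$
By Theorem \ref{thm:competitor}, no Teichm\"uller map of $\varphi$ is uniquely extremal.
\end{example}

\end{document}
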